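\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{On $(k,0)$-stable graphs with a forbidden induced forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(k,0)$-stable if deleting at most $k$ vertices never lowers its independence number. Hajebi, Li and Spirkl [J. Combin. Theory Ser. B, 165 (2024) 142--163] conjectured that for every forest $H$, if a $(k,0)$-stable graph has no induced copy of $H$, then $k$ is bounded in terms of its clique number. They singled out two open cases: trees of diameter three, and the disjoint union of two stars. We first settle both, by proving a polynomial bound for every tree of diameter three and for every disjoint union of stars. We then prove the conjecture for the $1$-subdivision of every star, which extends their theorem on the five-vertex path. Finally, we use Lov\'asz's splitting operation to show that diameter three is best possible: for a certain tree of diameter four on eleven vertices, no bound exists.
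\end{abstract}

\section{Introduction}
Throughout, graphs are finite and simple. We write $\alpha(G)$, $\omega(G)$ and $\chi(G)$ for the independence number, clique number and chromatic number of a graph $G$. For $S\subseteq V(G)$, let $N(S)$ be the set of vertices with a neighbor in $S$, and let $N[S]:=S\cup N(S)$. A graph is \textit{$H$-free} if none of its induced subgraphs is isomorphic to $H$.

Dong and Wu~\cite{DW22} studied how well the independence number resists the deletion of vertices. In their terminology, $G$ is \textit{$(k,0)$-stable} if $\alpha(G-S)=\alpha(G)$ whenever $|S|\le k$. Equivalently, $\eta(G)>k$, where $\eta(G)$ is the least size of a set that meets every maximum independent set of $G$. The simplest example is $K_{k+1}$, and one may ask when stability forces a large clique. Building on work of Dong and Luo~\cite{DL24}, Liu, Song and Wang~\cite{LSW24} proved that for $k\ge 24$, every $n$-vertex $(k,0)$-stable graph with the largest possible independence number $\lfloor (n-k+1)/2\rfloor$ is complete. They also bounded $n$ when the independence number is within a constant of this value.

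Here we forbid an induced subgraph instead of prescribing the independence number. There are graphs with both $\eta$ and the girth arbitrarily large~\cite{HLS24}, so the forbidden graph has to be a forest. Hajebi, Li and Spirkl proposed the following counterpart of the Gy\'arf\'as--Sumner conjecture.

\begin{conjecture}[\cite{HLS24}]\label{conj}
For every forest $H$ there is a function $f$ such that $\eta(G)\le f(\omega(G))$ for every $H$-free graph $G$.
\end{conjecture}

They further conjectured that $f$ can be taken to be a polynomial. To our knowledge, the next two theorems cover all forests for which Conjecture~\ref{conj} has been verified.

\begin{theorem}[\cite{HLS24}]\label{thm:HLS}
Conjecture~\ref{conj} holds if $H$ is the five-vertex path $P_5$, a star together with isolated vertices, or a star with one edge subdivided once.
\end{theorem}

\begin{theorem}[\cite{ALXZ24}]\label{thm:ALXZ}
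Conjecture~\ref{conj} holds, with a polynomial $f$, if $H$ is a matching.
\end{theorem}

Hajebi, Li and Spirkl pointed to two gaps between their conjecture and that of Gy\'arf\'as and Sumner. The latter is known for all trees of radius two~\cite{KP94}, while Conjecture~\ref{conj} was open even for trees of diameter three. The latter also reduces to the case of connected $H$, while Conjecture~\ref{conj} was open even for the disjoint union of two stars. We solve both problems, with polynomial bounds.

\begin{theorem}\label{thm:double}
For every tree $H$ of diameter at most three there is a constant $c$ such that every $H$-free graph $G$ satisfies $\eta(G)\le \omega(G)^c$.
\end{theorem}

\begin{theorem}\label{thm:forest}
For every disjoint union of stars $H$ there is a constant $c$ such that every $H$-free graph $G$ satisfies $\eta(G)\le \omega(G)^c$.
\end{theorem}

We next turn to diameter four. Let $\Sigma_t$ be obtained from $K_{1,t}$ by subdividing every edge once. Since $\Sigma_2=P_5$, the case $t=2$ of the following theorem is the main result of~\cite{HLS24}.

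\begin{theorem}\label{thm:spider}
For every $t\ge 2$, Conjecture~\ref{conj} holds for $H=\Sigma_t$.
\end{theorem}

Every forest in Theorems~\ref{thm:HLS} and~\ref{thm:ALXZ} is covered by one of these three theorems. However, they do not extend to all trees of radius two. Let $T^*$ be the tree obtained from $K_{1,4}$ by attaching two new leaves to each of three of its leaves. It has eleven vertices and diameter four.

\begin{theorem}\label{thm:sharp}
For every $k\ge1$ there is a $4$-colorable, $T^*$-free, $(k,0)$-stable graph.
\end{theorem}

Theorems~\ref{thm:double} and~\ref{thm:sharp} together give an exact threshold.

\begin{corollary}
Conjecture~\ref{conj} holds for all trees of diameter at most $d$ if and only if $d\le 3$. The same is true of its polynomial version.
\end{corollary}

\noindent{\bf Remark.} The method of~\cite{LSW24} is to pass to an $\alpha$-critical spanning subgraph, which by the work of Lov\'asz~\cite{Lov78} arises from a small graph by splitting vertices. Deleting edges does not preserve $H$-freeness, so we cannot use that reduction itself, but there are two points of contact. The first is the way long subdivided edges are excluded in~\cite{LSW24}: one deletes a small configuration, uses stability to find a maximum independent set outside it, and then tries to exchange the configuration back in. Our upper bounds use a similar exchange argument. The second is splitting, which we use to destroy the induced copies of $T^*$ in the proof of Theorem~\ref{thm:sharp}.
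\medskip

After collecting tools in Section~\ref{sec:prelim}, we prove Theorems~\ref{thm:double} and~\ref{thm:forest} in Section~\ref{sec:poly}, Theorem~\ref{thm:spider} in Section~\ref{sec:spider}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. The last section lists some cases that we do not decide.

\section{Preliminaries}\label{sec:prelim}
We use the exchange argument in the following standard form.

\begin{observation}\label{obs:exchange}
If $I$ is a maximum independent set and $Q$ is any independent set, then $|I\cap N[Q]|\ge |Q|$.
\end{observation}
\begin{proof}
The set $(I\setminus N[Q])\cup Q$ is independent, so it has at most $|I|$ vertices.
\end{proof}

In each of our upper bounds we fix a proper coloring of $G$ with $\chi\ge2$ colors and bound $\eta(G)$ in terms of $\chi$. (An edgeless graph has $\eta=\omega=1$.) The following theorems of Scott, Seymour and Spirkl and of Kierstead and Penrice then give bounds in terms of $\omega(G)$.

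\begin{theorem}[\cite{SSS2,SSS3}]\label{thm:SSS}
If $H$ is a disjoint union of stars or a tree of diameter at most three, then there is a constant $c$ such that $\chi(G)\le\omega(G)^c$ for every $H$-free graph $G$.
\end{theorem}

\begin{theorem}[\cite{KP94}]\label{thm:KP}
If $H$ is a tree of radius two, then there is a function $f$ such that $\chi(G)\le f(\omega(G))$ for every $H$-free graph $G$.
\end{theorem}

The \textit{traces} of a family $\mathcal C$ on a set $D$ are the sets $C\cap D$ with $C\in\mathcal C$. The family \textit{shatters} $D$ if every subset of $D$ is a trace, and its \textit{VC-dimension} is the largest size of a shattered set. By the Sauer--Shelah lemma~\cite{Sau72}, a family of VC-dimension at most $d$ has at most $(|D|+1)^d$ traces on $D$. The $\varepsilon$-net theorem below was applied to Conjecture~\ref{conj} by Ai, Liu, Xu and Zhou~\cite{ALXZ24}. They used it for the maximum independent sets themselves. In our setting these can have unbounded VC-dimension, so we apply it to auxiliary families.

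\begin{theorem}[\cite{HW87}]\label{thm:net}
Let $d\ge1$ and $0<\varepsilon\le1/2$. If a family of subsets of a finite nonempty set $Y$ has VC-dimension at most $d$, then some set of $O(\frac d\varepsilon\log\frac d\varepsilon)$ elements of $Y$ meets every member of size at least $\varepsilon|Y|$.
\end{theorem}

We also need a theorem of Erd\H{o}s. An \textit{$r$-box} in $[n]^r$ is a product $B_1\times\dots\times B_r$ of $r$-element subsets of $[n]=\{1,\dots,n\}$.

\begin{theorem}[\cite{Erd64}]\label{thm:box}
Let $r\ge2$ and $\delta>0$. If $n$ is sufficiently large, then every subset of $[n]^r$ of size at least $\delta n^r$ contains an $r$-box.
\end{theorem}

\section{Proofs of Theorem~\ref{thm:double} and Theorem~\ref{thm:forest}}\label{sec:poly}
Let $D_t$ be the tree formed by two adjacent vertices with $t$ leaves attached to each. Every tree of diameter at most three is an induced subgraph of some $D_t$. Thus Theorem~\ref{thm:double} follows from Theorem~\ref{thm:SSS} and the next lemma. The idea of building a nearly complete multipartite template comes from the study of $\chi$-boundedness~\cite{KP94,SSS3}.

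\begin{lemma}\label{lem:double}
For $t,\chi\ge2$, every $\chi$-colorable $D_t$-free graph $G$ satisfies $\eta(G)=O_t(\chi^{9t+11})$.
\end{lemma}

\begin{proof}
Set
\[s:=t\chi(400\chi^3)^t,\qquad g:=100\chi^2s,\qquad m:=2\chi g,\qquad m_r:=m-rg.\]
For an edge $xy$ and an independent set $P$ with $x\in P$ and $|P|\le m$, let $L(x,y,P)$ be the set of vertices in $N(x)\setminus N[y]$ that have more than $s$ non-neighbors in $P\cap N(y)$. If $Q$ is a $t$-subset of $(P\cap N(y))\setminus\{x\}$, then fewer than $t\chi$ vertices of $N(x)\setminus N[y]$ have no neighbor in $Q$. Otherwise $t$ of them would have the same color, and together with $x$, $y$ and $Q$ they would induce $D_t$. Double counting gives
\begin{equation}\label{eq:L}
|L(x,y,P)|\le t\chi\binom mt\Big/\binom st\le t\chi(2m/s)^t=s.
\end{equation}

An \textit{$r$-template} consists of disjoint independent sets $A_1,\dots,A_r$ of size $m_r$ and vertices $z_i\in A_i$ such that, for all $i\ne j$, the vertex $z_i$ is adjacent to all of $A_j$, and every vertex of $A_i$ has at most $s$ non-neighbors in $A_j$. The vertices $z_i$ form a clique, so $r\le\chi$ and $m_r\ge\chi g$. We may assume that $|V(G)|\ge\chi m$, and then a $1$-template exists. Fix an $r$-template with $r$ maximum.

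\medskip\noindent{\bf Claim 1.} \textit{There do not exist $r+1$ disjoint independent sets of size $m_r$ with at most $10sm_r$ non-adjacent pairs between any two of them.}
\medskip

Suppose $B_1,\dots,B_{r+1}$ are such sets. Choose $y_i\in B_i$ uniformly and independently, and call a vertex of $B_i$ \textit{bad} if it is non-adjacent to $y_j$ for some $j\ne i$. The expected number of bad vertices is at most $10s\,r(r+1)\le20\chi^2s$. The probability that the $y_i$ do not form a clique is at most $10\chi^2s/m_r<1/2$. By Markov's inequality, we can choose the $y_i$ to form a clique with at most $40\chi^2s$ bad vertices.

Delete the bad vertices, leaving sets $B_i'\ni y_i$. For $i\ne j$ we have $B_i'\subseteq N(y_j)$ and $B_j'\setminus\{y_j\}\subseteq N(y_i)\setminus N[y_j]$. Now delete $L(y_i,y_j,B_i')$ from $B_j'$ for all $i\ne j$. By~\eqref{eq:L}, each set has lost at most $40\chi^2s+\chi s\le g$ vertices in total. Trimming the sets to size $m_{r+1}$, keeping the $y_i$, gives an $(r+1)$-template. This contradiction proves Claim~1.

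\medskip
For $i\in[r]$, let $C_i$ be the set of vertices that, for every $j\ne i$, are adjacent to $z_j$ and have at most $2s$ non-neighbors in $A_j$. Then $A_i\subseteq C_i$, and $C_i\cap A_j=\emptyset$ for $j\ne i$.

\medskip\noindent{\bf Claim 2.} \textit{There is an independent set $A_i'\subseteq C_i$ of size $m_r$ in which every vertex has at most $4\chi m$ neighbors in $C_i$.}
\medskip

If $|C_i|\le4\chi m$, take $A_i'=A_i$. So let $|C_i|>4\chi m$, and suppose that $G[C_i]$ has at least $\chi m|C_i|$ edges. Then some two color classes of $G[C_i]$ induce a bipartite graph with more than $m$ times as many edges as vertices. This graph has a subgraph of minimum degree greater than $m$. In that subgraph choose an edge $xy$, a set $P\ni x$ of $m_r$ neighbors of $y$, and a set $P'\not\ni y$ of $m_r$ neighbors of $x$. By~\eqref{eq:L}, there are at most $2sm_r$ non-adjacent pairs between $P$ and $P'$. The sets $P$, $P'$ and $A_j$ $(j\ne i)$ now contradict Claim~1.

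Hence $G[C_i]$ has average degree less than $2\chi m$. At least half of its vertices have degree at most $4\chi m$, and $m_r$ of these have the same color. This proves Claim~2.

\medskip
By a \textit{system} we mean the sequence $(A_1,\dots,A_r)$, or a sequence obtained from it by replacing a single $A_i$ with $A_i'$. For each system $(B_1,\dots,B_r)$, fewer than $\chi m$ vertices have at most $10s$ non-neighbors in every $B_j$. Indeed, such vertices lie outside all the $B_j$, and $m_r$ of them of one color would contradict Claim~1. Let $W:=\bigcup_i(A_i\cup A_i')$, and let $X$ consist of $W$ together with
\begin{enumerate}[(a)]
\item the neighbors in $C_i$ of the vertices of $A_i'$, for every $i$;
\item the sets $L(x,y,P)$, for all $P\in\{A_1,A_1',\dots,A_r,A_r'\}$, $x\in P$ and $y\in W\cap N(x)$;
\item for every system, the vertices with at most $10s$ non-neighbors in each of its sets.
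\end{enumerate}
Then $|X|=O(\chi^2m^2s)=O_t(\chi^{9t+11})$. Suppose that a maximum independent set $I$ avoids $X$.

\medskip\noindent{\bf Claim 3.} \textit{If $u\in I$ has a neighbor in $P\in\{A_i,A_i'\}$, then $u$ has at most $s$ non-neighbors in $P$, or $u$ is adjacent to all of $A_i$, or $u\in C_i$.}
\medskip

Let $x\in P$ be a neighbor of $u$. If $u$ is non-adjacent to $z_j$ for some $j\ne i$, then the first outcome holds, because $P\subseteq N(z_j)$ and $u\notin L(x,z_j,P)$. So let $u$ be adjacent to $z_j$ for all $j\ne i$, and suppose it has a non-neighbor $w\in A_i$. For $j\ne i$ we have $u\notin L(z_j,w,A_j)$. Thus $u$ has at most $s$ non-neighbors in $A_j\cap N(w)$, and hence at most $2s$ in $A_j$. So $u\in C_i$, proving Claim~3.

\medskip
Call a set $P$ \textit{covered} if at least $m_r/2$ vertices of $I$ have at most $2s$ non-neighbors in $P$. By Observation~\ref{obs:exchange}, each of $A_i$ and $A_i'$ has at least $m_r$ neighbors in $I$. By~(a), no neighbor of $A_i'$ in $I$ lies in $C_i$, so Claim~3 shows that $A_i$ or $A_i'$ is covered. If $A_i$ is not covered, then Claim~3 with $P=A_i$ gives $|I\cap C_i|\ge m_r/2$, and so every $A_j$ with $j\ne i$ is covered. Consequently, there is a system $(B_1,\dots,B_r)$ all of whose sets are covered.

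Let $U_j$ be the set of vertices of $I$ with at most $2s$ non-neighbors in $B_j$, so that $|U_j|\ge m_r/2$. Let $H_j$ be the set of vertices of $B_j$ that are adjacent to at least half of $U_j$ and have at most $2s$ non-neighbors in each $B_i$ with $i\ne j$. The first condition excludes at most $4s$ vertices. The second can fail only when $B_j=A_j$ and $B_i=A_i'$ is the replaced set. In that case, fix $x\in A_i'$. A vertex failing the second condition is either one of the at most $2s$ non-neighbors of $x$ in $A_j$, or a member of $L(x,z_j,A_i')$. Therefore $|B_j\setminus H_j|\le7s$.

Choose $x\in H_1\cup\dots\cup H_r$ with the fewest neighbors in $I$, say $x\in H_i$, and put $U:=U_i\cap N(x)$. Then $|U|\ge m_r/4$. For every neighbor $y$ of $x$ in $H_1\cup\dots\cup H_r$,
\[|(I\cap N(x))\setminus N(y)|\le|(I\cap N(y))\setminus N(x)|,\]
and so the left side is less than $t$, as $G$ is $D_t$-free. By averaging, some $u\in U$ is non-adjacent to at most $trm_r/|U|\le4t\chi\le s$ of these vertices $y$. This vertex $u$ has at most $7s+2s+s=10s$ non-neighbors in each $B_j$ with $j\ne i$, and at most $2s$ in $B_i$. By~(c), $u\in X$, a contradiction.
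\end{proof}

Let $tK_{1,t}$ be the disjoint union of $t$ copies of $K_{1,t}$. Every disjoint union of stars is an induced subgraph of some $tK_{1,t}$, so Theorem~\ref{thm:forest} follows from Theorem~\ref{thm:SSS} and the next lemma.

\begin{lemma}\label{lem:forest}
For $t,\chi\ge2$, every $\chi$-colorable $tK_{1,t}$-free graph $G$ satisfies $\eta(G)=O_t(\chi^{4t+2})$.
\end{lemma}

\begin{proof}
Since $\alpha(G)\ge|V(G)|/\chi$, every maximum independent set $I$ satisfies $|I\cap Y|\ge|Y|/\chi$ for some nonempty color class $Y$. Fix $Y$, and let $\mathcal F$ be the family of all maximum independent sets with this property. It is enough to meet every member of $\mathcal F$ with $O_t(\chi^{4t+1})$ vertices.

For $I\in\mathcal F$, choose $T_I\subseteq I$ maximizing $|N(T_I)\cap Y|-(t-\frac12)|T_I|$, and put $C_I:=Y\setminus N(T_I)$. Each vertex of $T_I$ has at least $t$ neighbors in $Y$ that have no other neighbor in $T_I$. As $G$ is $tK_{1,t}$-free, $|T_I|<t$. The choice of $T_I$ also shows that
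\begin{equation}\label{eq:few}
\text{every vertex of $I$ has fewer than $t$ neighbors in $C_I$.}
\end{equation}
Moreover, $I\cap Y\subseteq C_I$, and so $|C_I|\ge|Y|/\chi$.

The family $\{C_I:I\in\mathcal F\}$ has VC-dimension less than $t^3\chi$. To see this, suppose it shatters a set $D$ of that size, and divide $D$ into $t\chi$ groups of size $t^2$. Each group equals $N(T_I)\cap D$ for some $I$. Hence for each group there is a vertex with at least $t$ neighbors in that group and none in the others. Some $t$ of these vertices have the same color, which yields an induced $tK_{1,t}$.

Let $e=O_t(\chi^3)$ be the bound in Theorem~\ref{thm:net} for $d=t^3\chi$ and $\varepsilon=1/(2\chi)$, and let $\ell:=2t^2\chi$. If $|Y|\le2\chi\ell e$, then $Y$ itself is the required set. Otherwise, apply Theorem~\ref{thm:net} $\ell$ times, each time to the part of $Y$ not yet used. Every $C_I$ retains at least $|Y|/(2\chi)$ unused vertices throughout. We obtain $S\subseteq Y$ with $|S|\le\ell e$ and $|S\cap C_I|\ge\ell$ for every $I\in\mathcal F$.

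Suppose $I\in\mathcal F$ avoids $S$. By Observation~\ref{obs:exchange}, each $v\in S\cap C_I$ has a neighbor $u(v)\in I$. Choose $2t^2$ vertices $v$ for which the $u(v)$ have the same color. Form an auxiliary graph on them by joining $v$ and $v'$ if $u(v)v'$ or $u(v')v$ is an edge of $G$. By~\eqref{eq:few}, its average degree is less than $2t-1$, so by Tur\'an's theorem it has an independent set of size $t$. Thus $G$ has an induced matching between $t$ vertices of $S$ and $t$ vertices of $I$ of one color.

Construct such matchings one after another, each time from a member of $\mathcal F$ that avoids $S$ and all the earlier matchings. If this could be done $t\chi|S|^t$ times, then $t$ of the matchings would use the same subset of $S$ and the same color. Their vertices would induce $tK_{1,t}$. So the process stops earlier, with a set of at most $|S|+t^2\chi|S|^t=O_t(\chi^{4t+1})$ vertices meeting every member of $\mathcal F$.
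\end{proof}

\section{Proof of Theorem~\ref{thm:spider}}\label{sec:spider}
In this section $t,\chi\ge2$, the graph $G$ is $\chi$-colorable and $\Sigma_t$-free, and $b:=t\chi^2$. For $A\subseteq V(G)$, let $\mu(A)$ be the largest size of an induced matching of $G$ in which every edge has exactly one end in $A$. Directly from the definition, $\mu(A)=\mu(V(G)\setminus A)$, and both $\mu(A\cap B)$ and $\mu(A\cup B)$ are at most $\mu(A)+\mu(B)$.

\begin{observation}\label{obs:cuts}
The following statements hold.
\begin{enumerate}[(i)]
\item $\mu(N[z])\le t-1$ and $\mu(N(z))\le t$ for every vertex $z$.
\item If $U\subseteq A$, then some $T\subseteq U$ with $|T|\le\chi^2\mu(A)$ satisfies $N(T)\setminus A=N(U)\setminus A$.
\item For $r\ge1$, the ball of radius $r$ about a vertex $x$ is contained in a union of at most $b^{r-1}$ closed neighborhoods. For $r=2$, their centers can be chosen in $N[x]$.
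\item The VC-dimension of $\{N[T]:|T|\le p\}$ is bounded in terms of $t$, $\chi$ and $p$.
\end{enumerate}
\end{observation}

\begin{proof}
(i) An induced matching of $t$ edges leaving $N[z]$ would form $\Sigma_t$ with $z$. The second bound follows since $\mu(\{z\})\le1$.

(ii) Take $T\subseteq U$ minimal with $N(T)\setminus A=N(U)\setminus A$. Each $u\in T$ has a neighbor $u'\notin A$ with no other neighbor in $T$. The edges $uu'$ with a given ordered pair of colors form an induced matching, so there are at most $\mu(A)$ of them.

(iii) The case $r=1$ is trivial. For $r=2$, apply (ii) with $U=A=N[x]$, and use the centers $T\cup\{x\}$. Larger $r$ follow by induction, replacing each closed neighborhood by the ball of radius two with the same center.

(iv) Let $D$ be an independent set of size $d$. The open neighborhoods of the vertices of one color shatter no $t$-subset of $D$, since that subset and its singletons would give an induced $\Sigma_t$. By the Sauer--Shelah lemma, the closed neighborhoods and the empty set have at most $(\chi+1)(d+1)^t$ traces on $D$. Our family therefore has at most $((\chi+1)(d+1)^t)^p$ traces on $D$, which is less than $2^d$ for large $d$. Finally, every set of $\chi d$ vertices contains an independent set of size $d$.
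\end{proof}

Say that a set $I$ is \textit{$\delta$-dense} in a nonempty set $A$ if $|I\cap A|\ge\delta|A|$. The key lemma moves density from $A$ into one of a few neighborhoods.

\begin{lemma}\label{lem:local}
For all $m\ge1$ and $0<\delta\le1$ there are $h$ and $\delta'>0$, depending only on $t,\chi,m,\delta$, with the following property. For every nonempty $A\subseteq V(G)$ with $\mu(A)\le m$, there is $Z\subseteq A$ with $|Z|\le h$ such that every maximum independent set of $G$ that is $\delta$-dense in $A$ is $\delta'$-dense in $A\cap N[z]$ for some $z\in Z$.
\end{lemma}

\begin{proof}
For $v\in A$, let $B_r(v)$ be the ball of radius $r$ about $v$ in $G[A]$. We call the sets $B_1(v)=A\cap N[v]$ \textit{cells}, and we apply Observation~\ref{obs:cuts}(iii) inside $G[A]$. Put
\[d(v):=|B_1(v)|,\qquad \Delta_r(v):=\max_{x\in B_r(v)}d(x).\]
Every cell containing $v$ has size at most $\Delta_1(v)$. Set $p:=2b^3m$, $\varepsilon:=\delta/(8p)$ and $M:=8b^3/\delta$, and let
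\[L:=\{v\in A:\Delta_1(v)>\varepsilon|A|\},\qquad R:=\{v\in A:\Delta_2(v)>M\Delta_1(v)\}.\]

We control $L$ and $R$ by a Vitali-type covering argument. Go through the cells in non-increasing order of size, keeping each one that is disjoint from all cells kept before it. Let $x_1,x_2,\dots$ be the centers of the kept cells. Then $\sum_i d(x_i)\le|A|$, and every $x\in A$ lies in $B_2(x_i)$ for some $i$ with $d(x_i)\ge d(x)$.

It follows that $L$ is contained in the union of the balls $B_3(x_i)$ with $d(x_i)>\varepsilon|A|$. So $L$ is contained in a union of at most $b^2/\varepsilon$ cells. Let $Z_1$ be the set of their centers.

Next, assign each $v\in R$ to an index $i$ with $v\in B_4(x_i)$ and $d(x_i)\ge\Delta_2(v)$. The ball $B_4(x_i)$ is contained in a union of $b^3$ cells. Any of these that contains a vertex $v$ assigned to $i$ has size at most $\Delta_1(v)<d(x_i)/M$. Hence
\[|R|\le\sum_i b^3d(x_i)/M\le\delta|A|/8.\]

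Let $A':=A\setminus(L\cup R)$. By Observation~\ref{obs:cuts}(iv) and Theorem~\ref{thm:net}, there is $S\subseteq A'$, of size bounded in terms of $t,\chi,m,\delta$, that meets every set of size at least $\delta|A|/4$ of the form $A'\setminus N[T']$ with $|T'|\le\chi^2m+p$. For each $v\in S$, choose $y(v)\in B_1(v)$ with $d(y(v))=\Delta_1(v)$, and cover $B_2(y(v))$ by at most $b$ cells with centers in $B_1(y(v))$. Let $Z_2$ be the set of all these centers. We show that $Z:=Z_1\cup Z_2$ and
\[\delta':=\min\Big\{\frac{\delta\varepsilon}{2b^2},\ \frac1{b\chi M}\Big\}\]
have the required property.

Let $I$ be a maximum independent set that is $\delta$-dense in $A$. If $|I\cap L|\ge\delta|A|/2$, then $I$ is $\delta'$-dense in a cell with center in $Z_1$. So assume that $|I\cap L|<\delta|A|/2$.

By Observation~\ref{obs:cuts}(ii) applied to $V(G)\setminus A$, there is $T\subseteq I\setminus A$ with $|T|\le\chi^2m$ that has the same neighbors in $A$ as $I\setminus A$. Note that $\mu(N(T))\le t|T|\le bm$. Call an edge of $G[A]$ \textit{crossing} if exactly one of its ends lies in $N(T)$. Let $D$ be the vertex set of a maximal induced matching of crossing edges. Then $|D|\le2bm$, and every crossing edge has an end within distance one of $D$ in $G[A]$.

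If $v\in A\setminus N(T)$ and $B_2(v)$ meets $N(T)$, then $B_2(v)$ contains both ends of a crossing edge, so $v\in B_3(x)$ for some $x\in D$. All such vertices $v$ therefore lie in a union of at most $b^2|D|\le p$ cells. Those cells that are larger than $\varepsilon|A|$ are contained in $L$. Let $T_1$ be the set of centers of the others. Since $I\cap A$ is disjoint from $N[T]$,
\[|A'\setminus N[T\cup T_1]|\ge|I\cap A|-|I\cap L|-|R|-p\varepsilon|A|\ge\delta|A|/4.\]
Hence there is $v\in S\setminus N[T\cup T_1]$, and for this vertex $B_2(v)\cap N(T)=\emptyset$.

Let $y:=y(v)$, and let $Q\subseteq B_1(y)$ be an independent set with $|Q|\ge d(y)/\chi$. As $Q\subseteq B_2(v)$, no vertex of $Q$ has a neighbor in $I\setminus A$. Observation~\ref{obs:exchange} now gives $|I\cap B_2(y)|\ge d(y)/\chi$. So one of the cells chosen to cover $B_2(y)$ contains at least $d(y)/(b\chi)$ vertices of $I$. Its center lies in $Z_2\cap B_2(v)$, and since $v\notin R$, its size is at most $\Delta_2(v)\le Md(y)$. Thus $I$ is $\delta'$-dense in this cell.
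\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spider}]
We prove the following statement by induction on $j$: if $A$ is nonempty, $\omega(G[A])\le j$ and $\mu(A)\le m$, then some set of size bounded in terms of $t,\chi,j,m,\delta$ meets every maximum independent set of $G$ that is $\delta$-dense in $A$.

The statement is vacuous for $j=0$. For $j\ge1$, take $Z$ and $\delta'$ from Lemma~\ref{lem:local}. A maximum independent set that is $\delta$-dense in $A$ and avoids $Z$ is $\delta'$-dense in $A\cap N(z)$ for some $z\in Z$. This set has clique number at most $j-1$, and $\mu(A\cap N(z))\le m+t$. We may therefore take $Z$ together with the at most $h$ sets supplied by the induction hypothesis.

Now apply the statement with $A=V(G)$, $j=\chi$, $m=1$ and $\delta=1/\chi$. It bounds $\eta(G)$ in terms of $t$ and $\chi$, and Theorem~\ref{thm:KP} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
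To \textit{split} a vertex~\cite{Lov78} is to share its neighbors between two new non-adjacent vertices, and to join both of these to a third new vertex, which we call the middle vertex. Alon~\cite{Alo21} showed that $\eta$ is large for the graph whose vertices are the arcs of a complete digraph, with consecutive arcs adjacent. We start from a subgraph of that graph and split every arc into a tail part and a head part. The middle vertices have degree two, so stability is lost. We restore it by doubling each middle vertex and adding further edges.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $r:=k+1$, and let $n$ be a sufficiently large multiple of $2r$. An \textit{arc} is an ordered pair $e=(x,y)$ of points of $[n]^r$ that agree in exactly one coordinate. We call that coordinate the \textit{direction} of $e$. Let $m$ be the number of arcs.

For each arc $e=(x,y)$, the graph $G$ has four vertices $p_e,a_e,b_e,q_e$, which inherit the direction of $e$. They are pairwise adjacent, except that $p_e$ and $q_e$ are not. Place $p_e,a_e$ in a \textit{block} $V_x$, and place $b_e,q_e$ in the block $V_y$. Inside each block,
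\begin{enumerate}[(a)]
\item join every vertex of type $a$ or $b$ to every vertex of type $p$ or $q$;
\item join a vertex of type $p$ to a vertex of type $q$ whenever their directions differ.
\end{enumerate}
There are no other edges. The four types form a proper $4$-coloring of $G$. Permuting the coordinates, or the values within any one coordinate, gives an automorphism of $G$.

We first show that $G$ is $T^*$-free. The neighbors of a vertex outside its own block form a clique. So in an induced tree, each vertex has at most one neighbor outside its block. Suppose $G$ has an induced copy of $T^*$ with center $v$. Then the block of $v$ contains three neighbors $v_1,v_2,v_3$ of $v$ in this tree, and also leaves $w_1,w_2$ attached to $v_1,v_2$, respectively.

These six vertices induce a tree that is not a star. Vertices of types $a$ and $b$ in one block are pairwise non-adjacent, so by~(a) none of the six has type $a$ or $b$. Thus $v_1,v_2,v_3$ have one of the types $p,q$, and $w_1,w_2$ have the other. By~(b), the non-edges $w_1v_3$, $v_3w_2$ and $w_2v_1$ force $w_1$ and $v_1$ to have the same direction. But they are adjacent, a contradiction.

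Next we show that
\begin{equation}\label{eq:alpha}
\alpha(G)\ge m+\frac m{4r^2}.
\end{equation}
Let $S$ be the set of points whose first coordinate is at most $n/(2r)$. For each arc $e$ of direction $1$ with both ends in $S$, select $p_e$ and $q_e$. For each arc $e$ with an end outside $S$, select one of $a_e,b_e$ that lies in the block of such an end. The selected vertices are independent. There are $m/(2r^2)$ arcs contributing two vertices. The arcs contributing none have both ends in $S$ and a direction other than $1$, so there are at most $m/(4r^2)$ of them. This proves~\eqref{eq:alpha}.

Now let $I$ be any maximum independent set. Call a point $x$ \textit{full} if $I\cap V_x$ contains both a vertex of type $p$ and a vertex of type $q$. By~(a) and~(b), all vertices of $I\cap V_x$ then have the same direction, which we call the direction of $x$.

Consider two opposite arcs $e=(x,y)$ and $f=(y,x)$. The set $I$ contains at most four of their eight vertices. If neither $x$ nor $y$ is full, then it contains at most two. Otherwise we could assume that $p_e,q_e\in I$; but then $a_f,b_f\notin I$ by~(a), and $p_f,q_f\notin I$ because $y$ and $x$ are not full.

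Every point is an end of $m/n^r$ pairs of opposite arcs. So if there are $F$ full points, then $|I|\le m+2Fm/n^r$. By~\eqref{eq:alpha}, $F\ge n^r/(8r^2)$. Hence at least $n^r/(8r^3)$ full points have the same direction, and by Theorem~\ref{thm:box} these points contain an $r$-box.

Finally, let $X\subseteq V(G)$ with $|X|\le k=r-1$. Some direction $j$ does not occur in $X$, and the points whose blocks meet $X$ lie in some $r$-box $B$. Apply an automorphism to $I$, first permuting the coordinates and then the values, so that every point of $B$ becomes full with direction $j$. The resulting maximum independent set avoids $X$. Therefore $G$ is $(k,0)$-stable.
\end{proof}

\section{Concluding Remarks}
Our results do not classify the trees of diameter four. Let $v$ be the center of such a tree $H$, and let $\beta$ be the number of neighbors of $v$ of degree at least three. By Theorem~\ref{thm:spider}, Conjecture~\ref{conj} holds for $H$ if $\beta=0$. By Theorem~\ref{thm:sharp}, it fails if $\beta\ge3$ and $v$ has degree at least four. We have not decided the remaining cases, in which $\beta\in\{1,2\}$, or $\beta=3$ and $v$ has degree three. Nor do our proofs cover the six-vertex path.

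The induction in Section~\ref{sec:spider} does not give a polynomial bound, and we do not know whether $\Sigma_t$-free graphs admit one for every $t$. Lastly, Hajebi, Li and Spirkl~\cite{HLS24} asked whether a forest satisfies Conjecture~\ref{conj} whenever all its components do. Theorem~\ref{thm:forest} answers this when the components are stars. The disjoint union of two copies of $D_t$ is a natural next case.

\begin{thebibliography}{99}
\bibitem{ALXZ24} J. Ai, H. Liu, Z. Xu and Q. Zhou, Piercing independent sets in graphs without large induced matching, arXiv:2403.19737.
\bibitem{Alo21} N. Alon, Hitting all maximum independent sets, arXiv:2103.05998.
\bibitem{DL24} D. Dong and S. Luo, Structure of tight $(k,0)$-stable graphs, arXiv:2401.16639.
\bibitem{DW22} Z. Dong and Z. Wu, On the stability of the graph independence number, \textit{SIAM J. Discrete Math.} 36 (2022), 229--240.
\bibitem{Erd64} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, \textit{Israel J. Math.} 2 (1964), 183--190.
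\bibitem{HLS24} S. Hajebi, Y. Li and S. Spirkl, Hitting all maximum stable sets in $P_5$-free graphs, \textit{J. Combin. Theory Ser. B} 165 (2024), 142--163.
\bibitem{HW87} D. Haussler and E. Welzl, $\varepsilon$-nets and simplex range queries, \textit{Discrete Comput. Geom.} 2 (1987), 127--151.
\bibitem{KP94} H. A. Kierstead and S. G. Penrice, Radius two trees specify $\chi$-bounded classes, \textit{J. Graph Theory} 18 (1994), 119--129.
\bibitem{LSW24} X. Liu, Z.-X. Song and Z. Wang, On tight $(k,\ell)$-stable graphs, arXiv preprint, April 2024.
\bibitem{Lov78} L. Lov\'asz, Some finite basis theorems in graph theory, in \textit{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 717--729.
\bibitem{Sau72} N. Sauer, On the density of families of sets, \textit{J. Combin. Theory Ser. A} 13 (1972), 145--147.
\bibitem{SSS2} A. Scott, P. Seymour and S. Spirkl, Polynomial bounds for chromatic number. II. Excluding a star-forest, \textit{J. Graph Theory} 101 (2022), 318--322.
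\bibitem{SSS3} A. Scott, P. Seymour and S. Spirkl, Polynomial bounds for chromatic number. III. Excluding a double star, \textit{J. Graph Theory} 101 (2022), 323--340.
\end{thebibliography}

\end{document}
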